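\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries\scshape\Large}{\thesection}{1em}{}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\scshape A Short Proof of the Correlation Bound for the
Continuous Long-Range Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study a Poisson driven jump process with a ferromagnetic pair interaction
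$W$. Hasler, Hinrichs and Siebert proved that its magnetic susceptibility is
bounded if $\|W\|_1$ is small. We give a one-page proof of their theorem, which
uses only the explicit moments of the free process and the exponential series.
It yields the bound $2/(1-2\|W\|_1)$ in every finite volume whenever
$\|W\|_1<\frac12$. The threshold $\frac12$ cannot be raised.
\end{abstract}

\section{Introduction and Result}\label{sec:intro}

In the spin boson model, a single quantum spin interacts with a field of bosons.
If the bosons are massless, the existence of a ground state is a delicate
infrared question. Hasler, Hinrichs and Siebert \cite{HHS21,HHS22b} reduced it
to an estimate on the magnetic susceptibility of an Ising model on the real
line, and they proved this estimate for weak interactions in \cite{HHS22a}. A
special case, with inverse-square decay and periodic boundary conditions, had
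been obtained by Spohn \cite{Spo89} from percolation theory.

The proof in \cite{HHS22a} has two parts. The first iterates inequalities of
Griffiths and Thompson to bound the correlations of a lattice Ising chain with
a large nearest neighbor coupling. The second establishes the continuum limit
of this chain, by a tightness argument in Skorokhod space. In this paper we
show that both parts can be dispensed with. We work directly with the continuous
model and use no correlation inequality for an interacting system.

We first define the model. Let $(N(t))_{t\in\R}$ be a two-sided Poisson process
of intensity one, let $B$ be a uniformly distributed sign independent of $N$,
and put $X(t)=B(-1)^{N(t)}$. For $T>0$ and real-valued $W\in L^1(\R)$, we write
\begin{equation}\label{def:MV}
  M=\int_{-T}^T X(t)\,dt,\qquad
  V=\int_{-T}^T\int_{-T}^T W(t-s)X(s)X(t)\,ds\,dt .
\end{equation}
The partition function and the magnetic susceptibility are
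\begin{equation}\label{def:ZX}
  \cZ(W,T)=\EE\big[e^V\big],\qquad
  \cX(W,T)=\frac{\EE\big[M^2e^V\big]}{T\,\cZ(W,T)} .
\end{equation}

\begin{remark}\label{rem:bounded}
Since $|X|=1$, we have $|M|\le 2T$ and $|V|\le 2T\|W\|_1$. Hence all
expectations below are finite, and they may be interchanged with the time
integrals and with the series for $e^V$.
\end{remark}

We prove the following.

\begin{theorem}\label{main}
Let $W\in L^1(\R)$ satisfy $W\ge0$ and $\|W\|_1<\frac12$. Then
\[
  \cX(W,T)\le\frac{2}{1-2\|W\|_1}\qquad\text{for all } T>0 .
\]
\end{theorem}

\begin{remark}
The main theorem of \cite{HHS22a} asserts that there are $\eps,C>0$ with
$\limsup_{T\to\infty}\cX(W,T)\le C$ for all even and continuous $W\ge0$ with
$\|W\|_1\le\eps$. Theorem~\ref{main} gives this for every $\eps\in(0,\frac12)$,
with $C=2/(1-2\eps)$. Evenness and continuity of $W$ are not needed.
\end{remark}

\begin{remark}
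For $\eps>\frac12$ no such constant $C$ exists, see Appendix~\ref{app}. We make
no claim about $\eps=\frac12$.
\end{remark}

\begin{remark}
Theorem~\ref{main} is a mean field bound. For lattice ferromagnets such bounds
are classical, see \cite{Fis67,Gri67,Sim80}. Our starting point, the expansion
of $e^V$ in moments of $X$, is also that of Abdesselam \cite{Abd11}, who goes on
to construct a cluster expansion for $\ln\cZ(W,T)$. We replace the cluster
expansion by a comparison of consecutive terms of the series.
\end{remark}

Section~\ref{sec:spinboson} records what the bound means for the spin boson
model. In Section~\ref{sec:cor} we prove a recursive inequality for the free
process, and in Section~\ref{sec:proof} we sum it to obtain Theorem~\ref{main}.
These two sections contain the entire proof and rely on no cited result.

\section{The Susceptibility in the Spin Boson Model}\label{sec:spinboson}

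This section only provides context. Let $\nu:\R^d\to[0,\infty)$ be measurable,
even and positive almost everywhere. Let $v\in L^2(\R^d)$ satisfy
$v(-k)=\overline{v(k)}$ and $\nu^{-1/2}v\in L^2(\R^d)$. For a boson mass $m>0$,
put $\omega=\sqrt{\nu^2+m^2}$ and let $E(\lambda,\mu)$ be the infimum of the
spectrum of
\[
  \sigma_z\otimes1+1\otimes\mathsf d\Gamma(\omega)
  +\sigma_x\otimes\big(\lambda(a^*(v)+a(v))+\mu\big),
  \qquad\lambda,\mu\in\R .
\]
This operator acts on the tensor product of $\C^2$ with the bosonic Fock space
over $L^2(\R^d)$. By \cite[Corollary 2.14]{HHS22b}, where the coupling constant
is $\sqrt2$ times ours and the time interval is $[0,T]$, one has
\[
  \partial_\mu^2E(\lambda,0)=-\frac12\lim_{T\to\infty}\cX(W,T)
  \quad\text{with}\quad
  W(t)=\frac{\lambda^2}{2}\int_{\R^d}|v(k)|^2e^{-|t|\omega(k)}\,dk .
\]
As $\|W\|_1\le\lambda^2\|\nu^{-1/2}v\|_2^2$, Theorem~\ref{main} implies
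\[
  |\partial_\mu^2E(\lambda,0)|\le\frac1{1-2\lambda^2\|\nu^{-1/2}v\|_2^2}
  \qquad\text{if}\quad \sqrt2\,|\lambda|\,\|\nu^{-1/2}v\|_2<1 .
\]
The bound is independent of $m$, which is what the construction of ground
states in \cite{HHS21,HHS22b} requires. For comparison, the range of couplings
obtained from the earlier correlation bound is
$\sqrt5\,|\lambda|\,\|\nu^{-1/2}v\|_2<1$, see \cite[Section 2.3]{BHKP25}.

\section{A Correlation Bound for the Free Process}\label{sec:cor}

Throughout this section, we fix $T>0$ and a nonnegative $W\in L^1(\R)$ of
arbitrary norm. Our aim is the following inequality.

\begin{proposition}\label{prop:rec}
For all $r\in[-T,T]$ and all integers $n\ge0$,
\begin{equation}\label{eq:rec}
  \EE\big[MX(r)V^n\big]\le\EE\big[V^n\big]
  +2n\|W\|_1\,\EE\big[MX(r)V^{n-1}\big],
\end{equation}
where the last term is absent for $n=0$.
\end{proposition}

We need the well-known formula for the even moments of $X$
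(cf.\ \cite[Lemma 1]{Abd11}). If $t_1\le\dots\le t_{2k}$, then
\begin{equation}\label{eq:moments}
  \EE\big[X(t_1)\cdots X(t_{2k})\big]
  =\EE\Big[\prod_{i=1}^k(-1)^{N(t_{2i})-N(t_{2i-1})}\Big]
  =\prod_{i=1}^ke^{-2(t_{2i}-t_{2i-1})},
\end{equation}
because the increments are independent and a Poisson variable $P$ of mean $a$
has $\EE[(-1)^P]=e^{-2a}$. In particular, all even moments are positive.

\begin{lemma}\label{lem:omit}
If $\ell$ is odd and $t_1,\dots,t_\ell\in\R$, then
\[
  \EE\Big[M\prod_{i=1}^\ell X(t_i)\Big]
  \le\sum_{j=1}^\ell\EE\Big[\prod_{i\ne j}X(t_i)\Big].
\]
\end{lemma}

\begin{proof}
Fix $u\in\R$. Sort the times $u,t_1,\dots,t_\ell$, breaking ties arbitrarily,
and group them into consecutive pairs. Let $t_p$ be the partner of $u$.
Deleting this pair leaves the other times sorted and grouped into consecutive
pairs. Hence \eqref{eq:moments} gives
\begin{equation}\label{eq:gauss}
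  \EE\Big[X(u)\prod_{i=1}^\ell X(t_i)\Big]
  =e^{-2|u-t_p|}\,\EE\Big[\prod_{i\ne p}X(t_i)\Big]
  \le\sum_{j=1}^\ell e^{-2|u-t_j|}\,\EE\Big[\prod_{i\ne j}X(t_i)\Big],
\end{equation}
since the added terms are positive. Now integrate over $u\in[-T,T]$ and use
$\int_\R e^{-2|u|}\,du=1$.
\end{proof}

\begin{remark}
The bound \eqref{eq:gauss} is the Gaussian integration by parts formula with
equality replaced by inequality. For lattice ferromagnets, inequalities of this
form are due to Lebowitz \cite{Leb74} for four spins and to Newman \cite{New75}
in general. The simplification in this paper is that we need it only for $W=0$,
where the left side is one of the terms on the right.
\end{remark}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:rec}}]
Apply Lemma~\ref{lem:omit} to the $2n+1$ times $r,s_1,t_1,\dots,s_n,t_n$.
Multiply by $\prod_{k=1}^nW(t_k-s_k)\ge0$ and integrate all $s_k$ and $t_k$ over
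$[-T,T]$. The left side becomes $\EE[MX(r)V^n]$. On the right side, the term
that omits $X(r)$ becomes $\EE[V^n]$. The term that omits $X(s_k)$ becomes
\[
  \int_{-T}^T\Big(\int_{-T}^TW(t-s)\,ds\Big)\,
  \EE\big[X(t)X(r)V^{n-1}\big]\,dt
  \le\|W\|_1\,\EE\big[MX(r)V^{n-1}\big].
\]
Here we used that $\EE[X(t)X(r)V^{n-1}]\ge0$, since it is an integral of even
moments against a nonnegative weight. The term that omits $X(t_k)$ obeys the
same bound, with the roles of $s$ and $t$ exchanged. There are $2n$ terms of
these two kinds, which proves \eqref{eq:rec}.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Divide \eqref{eq:rec} by $n!$ and sum over $n\ge0$. This yields
\[
  \EE\big[MX(r)e^V\big]\le\cZ(W,T)+2\|W\|_1\,\EE\big[MX(r)e^V\big].
\]
Both sides are finite by Remark~\ref{rem:bounded}, and $2\|W\|_1<1$. Therefore
\[
  \EE\big[MX(r)e^V\big]\le\frac{\cZ(W,T)}{1-2\|W\|_1}.
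\]
Integrating over $r\in[-T,T]$ and dividing by $T\cZ(W,T)$ gives the claim.
\end{proof}

\appendix
\section{Optimality of the Threshold}\label{app}

This appendix is not used in the proof of Theorem~\ref{main}. By the standard
mean field estimate for the free energy, we show that the susceptibility is not
uniformly bounded over interactions of any fixed norm $w>\frac12$.

\begin{proposition}
Let $w>\frac12$, $R>0$ and $W(t)=\frac{w}{2R}e^{-|t|/R}$, so that $\|W\|_1=w$.
Then
\[
  \liminf_{T\to\infty}\cX(W,T)\ge\frac{(2w-1)^2}{w^2}\,R .
\]
\end{proposition}

\begin{proof}
Write $\langle Y\rangle=\EE[Ye^V]/\cZ(W,T)$. Jensen's inequality gives
$\cZ(W,T)^{-1}=\langle e^{-V}\rangle\ge e^{-\langle V\rangle}$. Expanding $e^V$
and using \eqref{eq:moments}, we see that $\langle X(s)X(t)\rangle\ge0$. Thus
\begin{equation}\label{eq:upper}
  \ln\cZ(W,T)\le\langle V\rangle\le\|W\|_\infty\langle M^2\rangle
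  =\frac{wT}{2R}\,\cX(W,T).
\end{equation}

To bound $\cZ(W,T)$ from below, put $q(t)=\int_{-T}^TW(t-s)\,ds$. Then
$0\le q\le w$ and $\int_{-T}^T(w-q(t))\,dt\le wR$. The Fourier transform of $W$
is positive, so for any $b\ge0$ the quadratic form in \eqref{def:MV} is
nonnegative when evaluated at $X-b$. This means that
\[
  V\ge2b\int_{-T}^Tq(t)X(t)\,dt-b^2\int_{-T}^Tq(t)\,dt
  \ge2bwM-2bwR-2Twb^2 .
\]
For $h\in\R$, the Feynman--Kac formula for a two-state Markov chain reads
\[
  \EE\big[e^{hM}\big]=\psi^{\mathsf T}e^{2TA}\psi,\qquad
  A=\begin{pmatrix}h-1&1\\1&-h-1\end{pmatrix},\qquad
  \psi=\frac1{\sqrt2}\begin{pmatrix}1\\1\end{pmatrix}.
\]
The largest eigenvalue of the symmetric matrix $A$ is $\sqrt{1+h^2}-1$. It has a
unit eigenvector with positive entries, whose scalar product with $\psi$ is
therefore at least $1/\sqrt2$. Hence
$\EE[e^{hM}]\ge\frac12\exp\big(2T(\sqrt{1+h^2}-1)\big)$. Choosing $h=2bw$ and
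$b^2=1-(2w)^{-2}$, we obtain
\[
  \liminf_{T\to\infty}\frac1T\ln\cZ(W,T)
  \ge2\big(\sqrt{1+4b^2w^2}-1-wb^2\big)=\frac{(2w-1)^2}{2w}.
\]
Together with \eqref{eq:upper}, this proves the statement.
\end{proof}

\begin{thebibliography}{BHKP25}
\footnotesize

\bibitem[Abd11]{Abd11}
A.~Abdesselam.
The ground state energy of the massless spin-boson model.
\emph{Ann. Henri Poincar\'e} 12, 2011. arXiv:1005.4366.

\bibitem[BHKP25]{BHKP25}
V.~Betz, B.~Hinrichs, M.~N.~Kraft, and S.~Polzer.
On the Ising phase transition in the infrared-divergent spin boson model.
2025. arXiv:2501.19362.

\bibitem[Fis67]{Fis67}
M.~E.~Fisher.
Critical temperatures of anisotropic Ising lattices. II. General upper bounds.
\emph{Phys. Rev.} 162:480--485, 1967.

\bibitem[Gri67]{Gri67}
R.~B.~Griffiths.
Correlations in Ising ferromagnets. III.
\emph{Commun. Math. Phys.} 6:121--127, 1967.

\bibitem[HHS21]{HHS21}
D.~Hasler, B.~Hinrichs, and O.~Siebert.
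On existence of ground states in the spin boson model.
\emph{Commun. Math. Phys.} 388, 2021. arXiv:2102.13373.

\bibitem[HHS22a]{HHS22a}
D.~Hasler, B.~Hinrichs, and O.~Siebert.
Correlation bound for a one-dimensional continuous long-range Ising model.
\emph{Stochastic Process. Appl.} 146, 2022. arXiv:2104.03013.

\bibitem[HHS22b]{HHS22b}
D.~Hasler, B.~Hinrichs, and O.~Siebert.
FKN formula and ground state energy for the spin boson model with external
magnetic field.
\emph{Ann. Henri Poincar\'e} 23, 2022. arXiv:2106.08659.

\bibitem[Leb74]{Leb74}
J.~L.~Lebowitz.
GHS and other inequalities.
\emph{Commun. Math. Phys.} 35:87--92, 1974.

\bibitem[New75]{New75}
C.~M.~Newman.
Gaussian correlation inequalities for ferromagnets.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 33:75--93, 1975.

\bibitem[Sim80]{Sim80}
B.~Simon.
Correlation inequalities and the decay of correlations in ferromagnets.
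\emph{Commun. Math. Phys.} 77:111--126, 1980.

\bibitem[Spo89]{Spo89}
H.~Spohn.
Ground state(s) of the spin-boson Hamiltonian.
\emph{Commun. Math. Phys.} 123:277--304, 1989.

\end{thebibliography}

\end{document}
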